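\documentclass[11pt]{amsart}

\usepackage{amssymb, amsfonts, amsthm, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\frat}{Frat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\sym}{Sym}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\title{Coprime invariable generation and minimal-exponent Frattini covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite group is \emph{minimal-exponent} if all of its proper subgroups have smaller exponent. Detomi, Lucchini and Roney-Dougal proved that three generators suffice for every coprimely invariably generated group, and asked whether two suffice for a minimal-exponent group.

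We show that they do not: there is a finite group whose exponent is attained by no $2$-generated subgroup. More generally, a finite group has a minimal-exponent Frattini cover if and only if it is invariably generated by elements of pairwise coprime prime-power orders. This determines the quotients of minimal-exponent groups, and answers a question of Detomi and Lucchini. We also extend the three-generator theorem to a sharp bound of $k+2$ generators when each prime may divide the orders of $k$ of the invariable generators.

Our main tool is that, for each $p$-element $g$ of a finite group, there is a Frattini cover in which every $p$-element of largest order has a power lying over a conjugate of $g$.
\end{abstract}

\maketitle

\section{Introduction}

Subgroups $H_1,\dots,H_u$ of a finite group $G$ \emph{invariably generate} $G$ if $G=\langle H_1^{x_1},\dots,H_u^{x_u}\rangle$ whenever $x_1,\dots,x_u\in G$. We say the same of a list of elements when it holds for the cyclic subgroups that they generate. We write $d(G)$ for the least size of a generating set of $G$, and $d_I(G)$ for the least size of an invariable generating set.

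\begin{definition}
A finite group is \emph{CIG} if it is invariably generated by elements of pairwise coprime orders, and \emph{PCIG} if these orders can also be taken to be prime powers. It is \emph{minimal-exponent} if each of its proper subgroups has smaller exponent.
\end{definition}

The main theorem of Detomi, Lucchini and Roney-Dougal \cite{DLR} is that a CIG group $G$ satisfies $d(G)\le 3$; for soluble $G$ they obtain $d(G)\le 2$. Minimal-exponent groups are PCIG, so this recovers the fact that the exponent of a finite group is always attained by a $3$-generated subgroup (see \cite{lms, PLN}). The constant $3$ is sharp for CIG groups, but it was left open in \cite{DLR} whether it can be lowered to $2$ for minimal-exponent groups. With this problem in mind, Detomi and Lucchini \cite{DL} asked whether every PCIG group is a quotient of a minimal-exponent group.

Our main result answers the latter question in a strong form. By a \emph{Frattini cover} of a finite group $X$ we mean a finite group $G$ together with an epimorphism $G\to X$ whose kernel lies in $\frat(G)$.

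\begin{thm}\label{main}
For a finite group $X$ the following are equivalent.
\begin{enumerate}
\item $X$ is PCIG.
\item $X$ is a quotient of a minimal-exponent group.
\item $X$ has a Frattini cover which is minimal-exponent.
\end{enumerate}
\end{thm}

Thus minimal-exponent groups and PCIG groups have exactly the same Frattini quotients, and no property that depends only on $G/\frat(G)$ can hold throughout the first class without holding throughout the second. In particular the problem from \cite{DLR} has a negative solution.

\begin{thm}\label{three}
There exists a minimal-exponent group $G$ with $d(G)=3$, so that no $2$-generated subgroup of $G$ has the same exponent as $G$. One can take $G$ to have a normal $2$-subgroup with quotient $\alt(5)$.
\end{thm}

The conclusion of the three-generator theorem therefore cannot be sharpened even for minimal-exponent groups. Its hypothesis, however, can be relaxed: the theorem is the first of a sequence of sharp bounds. Here $O_p(H)$ is the Sylow $p$-subgroup of the nilpotent group $H$, and $d(1)=0$.

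\begin{thm}\label{bound}
Let $k\ge 1$, and let $G$ be a finite group that is invariably generated by nilpotent subgroups $H_1,\dots,H_u$ with
\[\sum_{i=1}^u d(O_p(H_i))\le k \quad\text{for every prime } p.\]
Then $d(G)\le k+2$, and $d(G)\le k+1$ if $G$ is soluble. Both bounds are attained for every $k$.
\end{thm}

For cyclic $H_i$ the condition says that no prime divides more than $k$ of the orders $|H_i|$, and $k=1$ gives the two bounds of \cite{DLR}. Our proof follows the reduction to crown-based powers used there, but counts classes of homomorphisms in place of classes of elements. For comparison, Sater \cite{sater} has recently obtained $d(G)\le k+1$ when $G$ has $k$-generated subgroups whose \emph{indices} have no common factor.

Theorem~\ref{main} has several further consequences. The first part of the next result answers another question from \cite{DL}. The last part shows that the three-generator theorem has no analogue for $d_I$, even among soluble minimal-exponent groups.

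\begin{cor}\label{further}
\begin{enumerate}
\item Every finite simple group is isomorphic to $G/\frat(G)$ for some minimal-exponent group $G$.
\item A finite soluble group is CIG if and only if it is a quotient of a soluble minimal-exponent group.
\item For each $k\ge 1$ there is a soluble minimal-exponent group $G$ with $d_I(G)=k$.
\end{enumerate}
\end{cor}

Our covers are supplied by the following theorem, which applies to all finite groups and makes no reference to generation. It allows us to prescribe where the $p$-elements of largest order lie.

\begin{thm}\label{order}
Let $X$ be a finite group, $p$ a prime, and $g\in X$ a nontrivial $p$-element. Then there exist a cyclic $p$-subgroup $D$ of $X$ containing $g$, and a Frattini cover $Y\to X$ whose kernel is a $p$-group, such that every $p$-element of largest order in $Y$ maps to a generator of a conjugate of $D$.
\end{thm}

Frattini covers with control over the elements of \emph{small} order are already known. Guralnick and Tiep \cite[Theorem 4.1]{GT} construct one whose kernel contains every element of prime order, and there are refinements in \cite{EGST}. One ingredient of our proof, Lemma~\ref{gap}, is a finite version of a construction of Malestein and Putman \cite{MP}, and is related to the secretive $p$-groups of Wall \cite{wall}. What we add is a way of placing such a group inside the universal $p$-Frattini cover of $X$ so that it singles out one class of cyclic subgroups. The classification of finite simple groups is needed only for the insoluble case of Theorem~\ref{bound} and for Corollary~\ref{further}(1).

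Section~\ref{sec:background} collects the known results that we use, and Section~\ref{sec:ex} contains two families of examples. In Section~\ref{sec:main} we deduce Theorems~\ref{main} and \ref{three}, and Corollary~\ref{further}, from Theorem~\ref{order}. Theorem~\ref{bound} is proved in Section~\ref{sec:bound}, and Theorem~\ref{order} in Section~\ref{sec:order}.

\section{Background material}\label{sec:background}

We begin with Frattini covers and free pro-$p$ groups, and then turn to crown-based powers.

An epimorphism $G\to X$ of finite groups is a Frattini cover if and only if no proper subgroup of $G$ maps onto $X$. In that case a subset of $G$ generates $G$ exactly when its image generates $X$, so $d(G)=d(X)$ and $d_I(G)=d_I(X)$. The kernel of a Frattini cover is nilpotent.

Homomorphisms of profinite groups are understood to be continuous, and generation to be topological. The following facts can be found in \cite{RZ}.
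\begin{itemize}
\item[(F1)] An open subgroup of a free profinite group of finite rank is free profinite of finite rank, and its largest pro-$p$ quotient is a free pro-$p$ group.
\item[(F2)] A closed subgroup of a free pro-$p$ group is free pro-$p$.
\item[(F3)] If $T$ is a free pro-$p$ group of finite rank, then $T/\frat(T)$ is the largest elementary abelian quotient of $T$, and any lift of a basis of this vector space is a basis of $T$. In particular, each element of $T\setminus\frat(T)$ belongs to a basis.
\end{itemize}

The group in the next lemma is the universal $p$-Frattini cover of $X$ (see \cite[Chapter 22]{FJ}). We recall its construction in order to exhibit the properties that we need.

\begin{lemma}\label{universal}
Let $X$ be a finite group and $p$ a prime. There exist a finitely generated profinite group $F$ and an epimorphism $\eta\colon F\to X$ such that
\begin{enumerate}
\item $\ker\eta$ is a pro-$p$ group;
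\item every closed pro-$p$ subgroup of $F$ is free pro-$p$;
\item no proper closed subgroup of $F$ maps onto $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $X=\Phi/\Omega$, where $\Phi$ is free profinite of finite rank, and let $\Omega/\Omega_0$ be the largest pro-$p$ quotient of $\Omega$. Then $\Omega_0$ is normal in $\Phi$. If $E/\Omega$ is a Sylow $p$-subgroup of $X$, then $E/\Omega_0$ is the largest pro-$p$ quotient of $E$, so it is free pro-$p$ by (F1). Every closed pro-$p$ subgroup of $\Phi/\Omega_0$ lies in such a group $E/\Omega_0$, and is therefore free by (F2).

By compactness and Zorn's lemma, there is a closed subgroup $F$ of $\Phi/\Omega_0$ that is minimal subject to mapping onto $X$. It satisfies (1)--(3), and by (3) it is generated by any lifts of the elements of $X$.
\end{proof}

Note that the open pro-$p$ subgroups of $F$ are free of finite rank, since $F$ is finitely generated.

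Now let $L$ be a \emph{primitive monolithic} group, that is, a finite group with $\frat(L)=1$ and with just one minimal normal subgroup $A$. If $A$ is abelian then it has a complement in $L$. For $t\ge 1$, the \emph{crown-based power} $L_t$ consists of those elements of $L^t$ whose coordinates are all congruent modulo $A$.

\begin{thm}[\cite{DVL}]\label{crown}
Every nontrivial finite group $G$ has a quotient $L_t$, with $L$ primitive monolithic with socle $A$, such that $d(G)=d(L_t)>d(L/A)$.
\end{thm}

In the next statement, the formula is \cite[Proposition 6]{DVLM}, the inequality $s<r$ is due to Aschbacher and Guralnick \cite{AG}, and the final assertion is due to Gasch\"utz (see \cite{st}).

\begin{thm}\label{abelian}
Let $L$ be primitive monolithic with abelian socle $A$. Let $r$ and $s$ be the dimensions of $A$ and $H^1(L/A,A)$ over the field $\End_{L/A}(A)$. Put $\theta=0$ if $A$ is central, and $\theta=1$ if not. Then
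\[d(L_t)=\max\left(d(L/A),\ \theta+\left\lceil\frac{t+s}{r}\right\rceil\right).\]
Moreover $s<r$, and $s=0$ if $L$ is soluble.
\end{thm}

For non-abelian socles, a rough consequence of the known estimates will be enough.

\begin{lemma}\label{nonabelian}
Let $L$ be primitive monolithic with non-abelian socle $A$, and let $d\ge\max(2,d(L/A))$. If $t\le |A|^{d-2}$, then $d(L_t)\le d$.
\end{lemma}

\begin{proof}
By \cite{LM} we have $d(L)=\max(2,d(L/A))\le d$. Let $\Gamma$ be the group of automorphisms of $L$ that are trivial on $L/A$. Among the $d$-tuples in $L$ that generate $L$ modulo $A$, let $P_{L,A}(d)$ be the proportion that generate $L$. By \cite[Theorem 2.7]{DVL}, we have $d(L_t)\le d$ provided that
\[t\le P_{L,A}(d)\,|A|^d/|\Gamma|,\]
and $P_{L,A}(d)\ge 1/2$ by \cite{PLN}. Write $A=S^n$ with $S$ simple. Then $|\Gamma|\le n|A||\out S|$ (see \cite[Section 5]{DLR}). Also $2|\out S|\le |S|$, a standard consequence of the classification which is contained, for example, in the class number inequality of \cite{DLR}. Hence $|\Gamma|\le n|S||A|/2\le |A|^2/2$, and the lemma follows.
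\end{proof}

\section{Examples}\label{sec:ex}

Our first family shows that Theorem~\ref{bound} is sharp. For $k=1$, the group in part (1) is the CIG group needing three generators that was found in \cite[Section 3]{DLR}. That group is not itself minimal-exponent, but it will be a quotient of the group in Theorem~\ref{three}.

\begin{prop}\label{sharp}
Let $k\ge 1$.
\begin{enumerate}
\item Let $V=\F_4^2$ and $L=V\rtimes\SL_2(4)$. Then $d(L_{2k})=k+2$. There are involutions $z_1,\dots,z_k\in V^{2k}$ which, together with any element of order $3$ and any element of order $5$, invariably generate $L_{2k}$.
\item Let $L=\sym(3)$. Then $d(L_k)=k+1$, and $L_k$ is invariably generated by one involution and $k$ elements of order $3$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $J=\SL_2(4)\cong\alt(5)$. The $\F_2J$-module $V$ is irreducible with endomorphism field $\F_4$, so $r=2$. To find $s$, use the presentation $J=\langle a,b\mid a^2,b^3,(ab)^5\rangle$. The complements to $V$ in $L$ correspond to the pairs $(va,wb)$, with $v,w\in V$, that satisfy these relations. The last two relations always hold, because $b$ and $ab$ fix no nonzero vector. The first holds if and only if $v\in C_V(a)$, a group of order $4$. So there are $4|V|$ complements, $|H^1(J,V)|=4$, and $s=1$. By Theorem~\ref{abelian},
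\[d(L_{2k})=1+\lceil(2k+1)/2\rceil=k+2.\]

Let $e_1,e_2$ be an $\F_4$-basis of $V$. Let $z_j\in V^{2k}$ have entries $e_1,e_2$ in positions $2j-1,2j$, and zeros elsewhere. The image of $\F_2J$ in $\End(V)$ is the full matrix algebra $\End_{\F_4}(V)$, so $z_1,\dots,z_k$ generate $V^{2k}$ as a $J$-module. No proper subgroup of $J$ has order divisible by $15$. Hence a subgroup of $L_{2k}=V^{2k}\rtimes J$ with elements of orders $3$ and $5$ maps onto $J$, and so meets $V^{2k}$ in a submodule. If it also contains a conjugate of each $z_j$, then it is all of $L_{2k}$.

(2) Here $L_k=C_3^k\rtimes C_2$, and Theorem~\ref{abelian} applies with $r=\theta=1$ and $s=0$. Every subgroup of $C_3^k$ is normal in $L_k$, so a basis of $C_3^k$ and an involution generate invariably.
\end{proof}

The second family shows that PCIG groups may need many invariable generators.

\begin{prop}\label{wreath}
For each $k\ge 1$ there is a soluble PCIG group $X$ with $d_I(X)=k$.
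\end{prop}

\begin{proof}
Choose primes $k\le p_1<\dots<p_k$. Put $X_0=1$ and $X_j=B_j\rtimes X_{j-1}$, where $B_j$ is the regular $\F_{p_j}X_{j-1}$-module. An invariable generating set of $X_{j-1}$, together with a module generator of $B_j$, invariably generates $X_j$. Therefore $X=X_k$ is invariably generated by $k$ elements, of orders $p_1,\dots,p_k$.

Suppose that $g_1,\dots,g_d$ invariably generate $X$, with $d<k$, and fix $j\in\{1,\dots,k\}$. Since $p_j$ does not divide $|X_{j-1}|$, the image of $g_i$ in $X_j$ is conjugate to an element $b_ih_i$ with $h_i\in X_{j-1}$ and $b_i\in C_{B_j}(h_i)$. These elements generate $X_j$, so the $b_i$ generate the module $B_j$. The submodule generated by $b_i$ has dimension at most $|X_{j-1}|/|h_i|$, whence
\[\sum_{i\,:\,b_i\ne 0}\frac{1}{|h_i|}\ge 1.\]
A nontrivial $h_i$ has order at least $p_1>d$, so there is an $i$ with $b_i\neq 0$ and $h_i=1$. Thus some $g_i$ has trivial image in $X_{j-1}$ and nontrivial image in $X_j$. Distinct values of $j$ require distinct values of $i$, contradicting $d<k$.
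\end{proof}

\section{Proof of Theorems \ref{main} and \ref{three}}\label{sec:main}

In this section we use Theorem~\ref{order}, which is proved independently in Section~\ref{sec:order}.

\begin{proof}[Proof of Theorem~\ref{main}]
Trivially (3) implies (2). That (2) implies (1) was observed in \cite{DLR, DL}, as follows. In a minimal-exponent group $G$, choose a $p$-element of largest order for each prime $p$ dividing $|G|$. Any conjugates of these elements generate a subgroup of exponent $\exp(G)$, which must be $G$. Their images then invariably generate any quotient of $G$.

Assume (1). We may suppose that $X\ne 1$, and that $X$ is invariably generated by $g_1,\dots,g_u$, where $g_i$ is a nontrivial $p_i$-element and the primes $p_i$ are distinct. Let $\eta_i\colon Y_i\to X$ be the Frattini cover given by Theorem~\ref{order} for $g_i$, and let the $p_i$-group $N_i$ be its kernel. Define
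\[G=\{(y_1,\dots,y_u)\in Y_1\times\dots\times Y_u\mid \eta_1(y_1)=\dots=\eta_u(y_u)\}.\]
The natural map $G\to X$ is onto, with kernel $N=N_1\times\dots\times N_u$. Each projection $G\to Y_i$ is also onto, with kernel of order prime to $p_i$.

Suppose that $H\le G$ maps onto $X$. As $\eta_i$ is a Frattini cover, $H$ projects onto $Y_i$, and so $|N_i|$ divides $|H|/|X|$. The orders $|N_i|$ are pairwise coprime, so $|N|$ divides $|H|/|X|$, and $H=G$. Thus $G$ is a Frattini cover of $X$.

Now let $H\le G$ have the same exponent as $G$. For each $i$, the subgroup $H$ contains an element $h_i$ that is a $p_i$-element of largest order in $G$. The projection to $Y_i$ maps a Sylow $p_i$-subgroup of $G$ isomorphically onto one of $Y_i$, so the image of $h_i$ is a $p_i$-element of largest order in $Y_i$. By the choice of $Y_i$, the image of $\langle h_i\rangle$ in $X$ contains a conjugate of $g_i$. Since $g_1,\dots,g_u$ generate invariably, $H$ maps onto $X$, and therefore $H=G$. This proves (3).
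\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
Let $X=V^2\rtimes\SL_2(4)$ and $z_1$ be as in Proposition~\ref{sharp}(1), with $k=1$. Let $G\to X$ be the Frattini cover given by Theorem~\ref{order} for $p=2$ and $g=z_1$. Then $d(G)=d(X)=3$, and $G$ has a normal $2$-subgroup with quotient $\alt(5)$.

Let $H\le G$ have the same exponent as $G$. Then $H$ contains elements of orders $3$ and $5$, and a $2$-element of largest order in $G$. Its image in $X$ therefore contains elements of orders $3$ and $5$, and a conjugate of $z_1$. By Proposition~\ref{sharp}(1) this image is $X$, so $H=G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{further}]
Detomi and Lucchini \cite{DL} prove that all finite simple groups, and all soluble CIG groups, are PCIG. A Frattini cover $G$ of a simple group $S$ has $G/\frat(G)\cong S$, and a Frattini cover of a soluble group is soluble. So (1) and (2) follow from Theorem~\ref{main}. For (3), apply Theorem~\ref{main} to the group in Proposition~\ref{wreath}, and recall that Frattini covers preserve $d_I$.
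\end{proof}

\section{Proof of Theorem \ref{bound}}\label{sec:bound}

We write $|A|_p$ for the $p$-part of $|A|$. The first lemma extends the bound in \cite[Section 7]{DLR} on the number of classes of $\pi$-elements, and uses a similar induction through centralisers.

\begin{lemma}\label{count}
Let $A$ be a normal subgroup of a finite group $L$, let $H$ be a finite nilpotent group, and let $\alpha\colon H\to L$ be a homomorphism. Under conjugation by $A$, the homomorphisms $\beta\colon H\to L$ that agree with $\alpha$ modulo $A$ form at most
\[\prod_p |A|_p^{\,d(O_p(H))}\]
orbits.
\end{lemma}

\begin{proof}
We use induction on $|H|$, the case $H=1$ being clear. Write $H=P\times Q$ with $P=O_p(H)\ne 1$. Let $T$ be a Sylow $p$-subgroup of $A\alpha(P)$ containing $\alpha(P)$. Since $A\alpha(P)=AT$, all Sylow $p$-subgroups of this group are conjugate under $A$. So each orbit contains some $\beta$ with $\beta(P)\le T$. For such a $\beta$ we have $\beta(x)\in\alpha(x)(A\cap T)$ for all $x\in P$, which leaves at most $|A|_p^{\,d(P)}$ possibilities for the restriction $\rho=\beta|_P$.

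Fix one $\rho$ that occurs, and put $C=C_L(\rho(P))$. The maps $\beta$ that extend $\rho$ are determined by their restrictions to $Q$. These restrictions take values in $C$, and agree with one another modulo $A\cap C$. By induction, they lie in at most $\prod_{q\ne p}|A\cap C|_q^{\,d(O_q(H))}$ orbits of $A\cap C$. Conjugation by $A\cap C$ does not change $\rho$, so the result follows.
\end{proof}

\begin{lemma}\label{size}
Let $L$ be primitive monolithic with socle $A$, and suppose that $L_t$ satisfies the hypothesis of Theorem~\ref{bound}. If $A$ is non-abelian, then $t\le|A|^k$. If $A$ is abelian, then $t\le kr$, where $r$ is as in Theorem~\ref{abelian}.
\end{lemma}

\begin{proof}
We define a set $\mathcal A$ of homomorphisms $L_t\to L$, all of which agree modulo $A$. If $A$ is non-abelian, let $\mathcal A$ consist of the $t$ coordinate projections. If $A$ is abelian, write $L=A\rtimes J$ and $L_t=A^t\rtimes J$, put $E=\End_J(A)$, and let $\mathcal A$ consist of the $|E|^t$ maps
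\[(v_1,\dots,v_t)h\mapsto(\lambda_1v_1+\dots+\lambda_tv_t)h,\qquad \lambda_1,\dots,\lambda_t\in E.\]
In both cases, given distinct $\alpha,\beta\in\mathcal A$ and $a\in A$, there is an element $g\in A^t$, supported on a single coordinate, such that $\alpha(g)=a\beta(g)$. Since $|A|=|E|^r$ in the abelian case, it suffices to show that $|\mathcal A|\le|A|^k$.

Suppose not. By hypothesis $\prod_i\prod_p|A|_p^{\,d(O_p(H_i))}\le|A|^k$. So by Lemma~\ref{count} there are distinct $\alpha,\beta\in\mathcal A$, and $a_1,\dots,a_u\in A$, such that $\beta(h)=\alpha(h)^{a_i}$ for all $i$ and all $h\in H_i$. Choose $g_i\in L_t$ with $\alpha(g_i)=a_i\beta(g_i)$. Then for $h\in H_i$,
\[\alpha(h^{g_i})=\alpha(h)^{a_i\beta(g_i)}=\beta(h)^{\beta(g_i)}=\beta(h^{g_i}).\]
The subgroups $H_i^{g_i}$ generate $L_t$, so $\alpha=\beta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
The hypothesis passes to quotients. By Theorem~\ref{crown} we may therefore assume that $G=L_t$ and $d(G)>d(L/A)$.

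If $A$ is abelian, then Theorem~\ref{abelian} and Lemma~\ref{size} give
\[d(G)=\theta+\left\lceil\frac{t+s}{r}\right\rceil\le 1+k+\left\lceil\frac{s}{r}\right\rceil.\]
This is at most $k+2$, and at most $k+1$ when $G$ is soluble.

If $A$ is non-abelian then $G$ is insoluble. Suppose that $d(G)>k+2$, and put $d=d(G)-1$. Then $d\ge\max(2,d(L/A))$, and $t\le|A|^k\le|A|^{d-2}$ by Lemma~\ref{size}. Now Lemma~\ref{nonabelian} gives $d(G)\le d$, which is absurd.

Both bounds are attained by the groups of Proposition~\ref{sharp}.
\end{proof}

\section{Proof of Theorem \ref{order}}\label{sec:order}

We first construct $p$-groups of very large exponent in which all elements outside a certain subgroup have bounded order. The idea of arranging that each such element powers to a central element with no fixed vectors is taken from \cite[Section 2]{MP}; compare also \cite{wall}. We realise it in the unit group of a truncated graded algebra, a setting used for a similar purpose in \cite{kluk}.

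\begin{lemma}\label{gap}
Let $p$ be a prime and $n\ge 0$. There is a power $b$ of $p$, depending only on $p$ and $n$, for which there exist finite $p$-groups $P$ of arbitrarily large exponent with the following property: $P$ has an epimorphism $\lambda$ onto an elementary abelian group of rank at least $n$, and $x^b=1$ for all $x\in P\setminus\ker\lambda$.
\end{lemma}

\begin{proof}
Choose a power $a$ of $p$ with $a\ge\max(n,2)$, and put $b=pa$. Let $E$ be the field of order $p^a$, and consider the truncated skew polynomial ring
\[\Lambda=E\oplus E\tau\oplus\dots\oplus E\tau^a,\qquad \tau\xi=\xi^p\tau\ \ (\xi\in E),\qquad \tau^{a+1}=0.\]
The elements of $\Lambda$ with constant term $1$ form a finite $p$-group $U$. Taking the coefficient of $\tau$ is an epimorphism $\lambda_0$ from $U$ to the additive group of $E$. The element $z=1+\tau^a$ is central in $U$, and $z^i=1+i\tau^a$, so $z$ has order $p$.

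Let $w\in U$ with $\xi=\lambda_0(w)\ne 0$. As $a$ is a power of the characteristic,
\[w^a=1+(w-1)^a=1+(\xi\tau)^a=1+\xi^{1+p+\dots+p^{a-1}}\tau^a.\]
The coefficient of $\tau^a$ is the norm of $\xi$, a nonzero element of $\F_p$. Hence $\langle w^a\rangle=\langle z\rangle$. It follows that $w^b=1$, and that in the group ring $\Z U$ we have
\begin{equation}\label{norm}
\sum_{i=0}^{b-1}w^i=\Big(\sum_{i=0}^{a-1}w^i\Big)\zeta,\qquad\text{where }\zeta=\sum_{i=0}^{p-1}z^i.
\end{equation}

For $j\ge 1$, let $M$ be the quotient of the group ring $(\Z/p^j\Z)U$ by the ideal generated by the central element $\zeta$. This group ring is a free module over $(\Z/p^j\Z)\langle z\rangle$, so $M$ is a free $\Z/p^j\Z$-module of rank $(p-1)|U|/p>0$. Let $P=M\rtimes U$, where $U$ acts by left multiplication, and define $\lambda(v,w)=\lambda_0(w)$. Then $\exp(P)\ge p^j$. On the other hand, if $\lambda(v,w)\neq 0$ then \eqref{norm} gives
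\[(v,w)^b=\Big(\sum_{i=0}^{b-1}w^iv,\ w^b\Big)=(0,1).\qedhere\]
\end{proof}

The next lemma is a computation with one coordinate of the Magnus embedding.

\begin{lemma}\label{magnus}
Let $T$ be a free pro-$p$ group of finite rank, and $R$ an open normal subgroup of $T$. Let $x\in T\setminus\frat(T)$, and let $m$ be the order of $xR$. Then $x^m\notin\frat(R)$. In the conjugation action of $T$ on $R/\frat(R)$, the stabiliser of $x^m\frat(R)$ is $\langle x\rangle R$.
\end{lemma}

\begin{proof}
Use bars for images in $\overline T=T/R$, and let $B=\F_p\overline T$ be the left regular module. By (F3), $x$ belongs to a basis of $T$. Define $\omega\colon T\to B\rtimes\overline T$ by sending $x$ to $(1,\overline x)$, and every other basis element $y$ to $(0,\overline y)$. Then $\omega(R)\le B$, so $\frat(R)\le\ker\omega$. Now $\omega(x^m)$ is the nonzero element
\[\nu=1+\overline x+\dots+\overline x^{\,m-1}\]
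of $B$, so $x^m\notin\frat(R)$. If $h\in T$ fixes $x^m\frat(R)$, then $\overline h\nu=\nu$, which forces $\overline h\in\langle\overline x\rangle$. Conversely, both $x$ and $R$ fix $x^m\frat(R)$.
\end{proof}

For the rest of the section, let $X$, $p$ and $g$ be as in Theorem~\ref{order}. Let $\eta\colon F\to X$ be as in Lemma~\ref{universal}, and put $K=\ker\eta$. As $K$ is pro-$p$, every preimage of a $p$-element of $X$ generates a pro-$p$ subgroup. Among the procyclic pro-$p$ subgroups $C$ of $F$ with $g\in\eta(C)$, choose one with $|\eta(C)|$ as large as possible. Fix a generator $c$ of $C$, and put $D=\eta(C)$. Note that $c\notin K$, because $g\neq 1$.

\begin{lemma}\label{deep}
There is an open normal subgroup $R$ of $F$, contained in $K$, such that every $x\in N_F(CR)$ for which $\eta(x)$ is a $p$-element lies in $CK$.
\end{lemma}

\begin{proof}
We first check that $C$ is a maximal procyclic pro-$p$ subgroup of $F$. Suppose that $C\le C_1$, with $C_1$ procyclic and pro-$p$. Then $\eta(C_1)=\eta(C)$, so $C_1=C(C_1\cap K)$. The closed subgroup $C_1\cap K$ is proper in $C_1$, so it lies in $\frat(C_1)$. Hence $C_1=C$.

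Let $\Sigma$ be the set of $x\in F\setminus CK$ such that $\eta(x)$ is a $p$-element. This is a union of cosets of $K$, so it is compact. For each open normal subgroup $R$ of $F$ with $R\le K$, put $\Sigma_R=\Sigma\cap N_F(CR)$. These sets are closed, and $\Sigma_{R_1\cap R_2}\subseteq\Sigma_{R_1}\cap\Sigma_{R_2}$. We must show that one of them is empty.

If none is, then by compactness some $x$ lies in all of them, and $x$ normalises $\bigcap_R CR=C$. The closed subgroup $C_1$ generated by $x$ and $C$ is then a pro-$p$ group, and all of its finite quotients are metacyclic. By Lemma~\ref{universal}(2) it is free pro-$p$. A free pro-$p$ group of rank at least $2$ maps onto the wreath product $(\Z/p\Z)\wr(\Z/p^2\Z)$, which is not metacyclic. So $C_1$ is procyclic, and $C_1=C$. This contradicts $x\notin CK$.
\end{proof}

Fix such an $R$. Let $m>1$ be the order of $cR$, and put $y=c^m\in R$. We now show that $CR/R$ can be recognised from the image of $y$ in the vector space $R/\frat(R)$.

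\begin{lemma}\label{recognise}
We have $y\notin\frat(R)$. Suppose that $x\in F$, that $xR$ is a $p$-element of order $\ell>1$, and that $x^\ell\in\langle y\rangle\frat(R)$. Then $xR$ is conjugate in $F/R$ to an element of $CR/R$.
\end{lemma}

\begin{proof}
The group $CK$ is free pro-$p$ of finite rank. Since $c$ maps to a generator of the nontrivial cyclic group $CK/K$, it does not lie in $\frat(CK)$. Let $S$ be the stabiliser of $y\frat(R)$ in $F$. By Lemma~\ref{magnus},
\[y\notin\frat(R)\qquad\text{and}\qquad S\cap CK=CR.\]

We claim that $CR/R$ is a Sylow $p$-subgroup of $S/R$. If not, then some $p$-element $hR$ of $S/R$ normalises $CR/R$ without lying in it. By Lemma~\ref{deep} we have $h\in CK$, so $h\in S\cap CK=CR$, a contradiction.

Now let $x$ be as in the statement. The group $T=\langle x\rangle R$ is open and pro-$p$, so it is free of finite rank, and $x\notin\frat(T)$ because $\ell>1$. By Lemma~\ref{magnus}, $x^\ell\notin\frat(R)$. Hence $x^\ell\frat(R)$ and $y\frat(R)$ generate the same subgroup of order $p$. As $x$ centralises $x^\ell$, we deduce that $x\in S$. The result now follows from Sylow's theorem in $S/R$.
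\end{proof}

\begin{proof}[Proof of Theorem~\ref{order}]
By Lemma~\ref{recognise} and (F3), the free pro-$p$ group $R$ has a basis $y,y_1,\dots,y_n$, with $n\ge 0$. Take $b$, $P$ and $\lambda$ as in Lemma~\ref{gap} for this $n$, with
\[e:=\exp(P)>b\,|F:R|.\]
Define a homomorphism $\psi\colon R\to P$ by sending $y$ to an element of order $e$, and $y_1,\dots,y_n$ to elements whose images under $\lambda$ are linearly independent. Since $e>b$, we have $\psi(y)\in\ker\lambda$. So the kernel of $\lambda\circ\psi$ is exactly $\langle y\rangle\frat(R)$. Consequently, for $v\in R$,
\begin{equation}\label{large}
|\psi(v)|>b\quad\Longrightarrow\quad v\in\langle y\rangle\frat(R).
\end{equation}

Let $N$ be the intersection of the $F$-conjugates of the open subgroup $\ker\psi$, and put $Y=F/N$. Then $Y$ is finite, and $N\le R\le K$. By Lemma~\ref{universal}, the induced map $Y\to X$ is a Frattini cover whose kernel $K/N$ is a $p$-group. For $v\in R$ we have
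\begin{equation}\label{core}
|vN|=\max_{f\in F}|\psi(v^f)|.
\end{equation}
In particular $\exp(R/N)=e=|yN|$, and so $cN$ is a $p$-element of order $me$.

Let $xN$ be a $p$-element of largest order in $Y$, and let $\ell$ be the order of $xR$. Then
\[\ell\cdot|x^\ell N|=|xN|\ge me.\]
Since $|x^\ell N|\le e$, this shows first that $\ell\ge m>1$. It also shows that
\[|x^\ell N|\ge \frac{me}{\ell}\ge\frac{e}{|F:R|}>b.\]
By \eqref{core} and \eqref{large}, there exists $f\in F$ with $(x^f)^\ell\in\langle y\rangle\frat(R)$. Applying Lemma~\ref{recognise} to $x^f$, we find that $xR$ lies in a conjugate of $CR/R$. This conjugate has order $m\le\ell$, so $xR$ generates it. Finally $R\le K$, and therefore $\eta(x)$ generates a conjugate of $\eta(C)=D$, which is a cyclic $p$-subgroup containing $g$.
\end{proof}

\end{document}
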